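# Finger Competition without Surface Tension: Global Existence, Final States, and the Law of Groove Merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic solutions of the Saffman–Taylor problem have been argued to end in a single finger when their complex weights are generic, provided that no cusp intervenes. We prove that none does for an open set of data containing almost every configuration with positive weights of sum less than two. For arbitrary weights we determine the final state of every global solution, and we show that global solutions exist exactly when the total weight $A$ satisfies $|A-1|<1$. For positive weights an explicit rule gives the number and widths of the surviving fingers. Under a small complex perturbation these fingers are eliminated according to the dynamics of sticky rods.

*The fingering experiment.* Water driven into an oil-filled Hele-Shaw channel advances in fingers separated by grooves of oil. The grooves join, the fingers between them fall behind, and finally one finger remains [1]. We ask which parts of this process can be proved when surface tension is omitted.

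*Mathematical formulation.* The channel is $2\pi$-periodic in $y$; rigid walls are discussed below. Put $s=-p+i\phi$, where $p$ is the pressure and $\phi$ the stream function. The map $z(s,t)=x+iy$ takes $\mathbb H=\{\operatorname{Re}s>0\}$ conformally onto the periodically extended oil domain $\Omega(t)$. With $z'=\partial_sz$, it obeys
$$\operatorname{Re}(\bar z_t\,z')=1\qquad(\operatorname{Re}s=0).\tag{1}$$

*Previous studies.* Equation (1) has solutions built from logarithms with constant weights [2,3]. Mineev-Weinstein and Dawson [3] excluded cusps for positive weights. They conjectured that cusps are also absent for a broad range of data with complex weights, especially nearly real ones.

Mineev-Weinstein and Kupervasser [4] argued that generic complex weights force all poles to coalesce (see also [5]). Feigenbaum, Procaccia and Davidovich [6] reached the single-finger conclusion for rigid walls, and found the necessary condition $0<A<2$ on the real total weight. These arguments assume that the solution stays smooth.

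That assumption matters. Real weights can leave several fingers alive, as Magdaleno and Casademunt showed with two poles [7]. Pauné, Magdaleno and Casademunt [8] studied a complex perturbation of that model, and showed that complex weights produce cusps for sets of data of positive measure. Thus smoothness was known for the weights where coalescence can fail, and assumed for those where it was claimed. The review [9] lists the classification of cusp-free logarithmic data, in radial geometry, as open.

*The $N$-logarithmic solutions* are
$$z=\tau+s+\sum_{k=1}^N\alpha_k\log(1-a_ke^{-s}),\qquad a_k=e^{-\bar b_k},\quad b_k=\eta_k+i\theta_k .\tag{2}$$
Here $N\ge1$, $\tau$ is real, $\eta_k>0$, the poles $a_k$ are distinct, and the weights $\alpha_k$ are nonzero complex constants. Logarithms are principal. We write $A_G=\sum_{k\in G}\alpha_k$ and $A=\sum_k\alpha_k$; in [4], $A=1-\mu$ is real.

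A state $(\alpha,\tau,a)$ is *regular* if $z$ is injective and $z'\neq0$ on $\overline{\mathbb H}$. A solution is *global* if it stays regular for all later times. Along a solution [3,4],
$$\beta_k=z(b_k)=\tau+b_k+\sum_l\alpha_l\log(1-\bar a_ka_l)=\text{const},\tag{3}$$
$$t+\text{const}=\tau-\frac12\sum_{r\ge1}\frac1r\Big|\sum_k\alpha_ka_k^r\Big|^2 .\tag{4}$$
Equation (4) is the area law obtained by averaging (1). Multiplying (3) by $\bar\alpha_k$, summing, and using (4) gives
$$\sum_k\bar\alpha_kb_k=(2-\bar A)\tau-2t+\text{const}.\tag{5}$$

*Geometrical interpretation.* Consider groups of indices $G_1,\dots,G_m$ whose weights $A_j=A_{G_j}$ satisfy $A_j/A>0$ and $\sum_jA_j=A$, with $\operatorname{Re}A>0$. Label the poles so that $j\in G_j$. A *groove* is a map
$$F_j(\zeta)=c_j+\sum_{k\in G_j}\alpha_k\log(\zeta+\bar\zeta_k),\qquad \zeta\in\mathbb H,\tag{6}$$
with distinct $\zeta_k\in\mathbb H$ and $\zeta_j=1$. Far to the right its image approaches a strip of direction $A$. Define
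$$\kappa=\frac{\operatorname{Im}A}{\operatorname{Re}A},\qquad \lambda=1-\frac{|A|^2}{2\operatorname{Re}A},\qquad Y(z)=y-\kappa x .$$
In the coordinate $Y$ the strip has center $y_j=Y(c_j)$ and width $w_j=2\pi(1-\lambda)A_j/A$. Number the grooves upward, with $y_{m+1}=y_1+2\pi$ and $w_{m+1}=w_1$. The *gaps* between them are
$$g_j=y_{j+1}-y_j-\tfrac12(w_j+w_{j+1}),\qquad \sum_jg_j=2\pi\lambda .\tag{7}$$
Note that $\lambda>0$ is equivalent to $|A-1|<1$.

A pattern of grooves is *smooth* if:

- the groups exhaust all indices;
- each $F_j'$ has no zero on $\overline{\mathbb H}$;
- the $F_j$ embed disjoint copies of $\overline{\mathbb H}$ in the cylinder $\mathbb C/2\pi i\mathbb Z$;
- all gaps are positive.

The weights are *nonresonant* if $A_B/A\notin[0,1]$ for every nonempty proper subset $B$ of indices. This holds on an open dense set of full measure, also among weights with real sum.

*The goal of this paper* is to prove the following statements. The first makes the conclusion of [4,6] rigorous and extends it to all weights. The third and fourth remove the smoothness assumption for nearly positive weights.

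**Theorem 1 (final state).** For every global solution, $|A-1|<1$ and $t=\lambda\tau+\text{const}+o(1)$. The poles split into $m\ge1$ groups $G_j$ with $A_j/A>0$, and possibly further groups of weight zero. Each $G_j$ leaves a groove (6) with $F_j(\zeta_k)=\beta_k$, whose image is a component of the interior of $\bigcap_t\Omega(t)$.

There are angles $\Theta_1\le\dots\le\Theta_{m+1}=\Theta_1+2\pi$, with $\lambda(\Theta_{j+1}-\Theta_j)=g_j$, such that every $e^{-i\kappa\tau}a_k$ tends to some $e^{i\Theta_j}$ and
$$z(s+i\kappa\tau,t)-(1+i\kappa)\tau\;\to\;Z(s)=s+\sum_jA_j\log(1-e^{i\Theta_j-s}).\tag{8}$$
The convergence is locally uniform on $\overline{\mathbb H}$ away from the singularities of $Z$. If all gaps are positive, then $\eta_k\sim C_ke^{-t/(\lambda\operatorname{Re}A_j)}$ for $k\in G_j$, with $C_k>0$. For nonresonant weights all poles form one group, and $Z$ is a single finger.

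**Theorem 2 (existence and classification).** Each smooth pattern is left by exactly one trajectory, up to time translation. Given weights admit a global solution if and only if $|A-1|<1$. For nonresonant weights, the global states that do not leave a smooth pattern form a null set.

**Theorem 3 (absence of cusps).** Suppose a global solution leaves a smooth pattern. Then every sufficiently small perturbation of its initial state, including any complex perturbation of the weights, is global.

**Theorem 4 (which fingers survive).** Let all $\alpha_k>0$ and $A<2$. On $\mathbb R/2\pi\mathbb Z$ place open arcs of lengths $\pi\alpha_k$ centered at $\operatorname{Im}\beta_k$. While two arcs overlap, replace them by one arc with the same total length and center of mass. Whatever the order of these steps, the final arcs are $(y_j-w_j/2,\,y_j+w_j/2)$. The pattern is smooth unless two final arcs touch, which happens only for a null set of initial poles.

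Hence, *for any positive weights with $A<2$ and almost any initial poles, all small complex perturbations remain smooth forever, and the nonresonant ones converge to a single finger.*

**Theorem 5 (inverse cascade).** Take a global solution with real $A$ that leaves a smooth pattern. In its initial state replace $\alpha_k$ by $\alpha_k+\epsilon\gamma_k$, with fixed complex $\gamma_k$. Let rods of length and mass $w_j=\pi A_j$ start on the circle from centers $y_j$, with velocities
$$v_j=A_j^{-1}\sum_{k\in G_j}\operatorname{Im}\gamma_k .$$
The rods move freely and stick on contact, conserving momentum. Let $g_j(\sigma)$ be their gaps at time $\sigma>0$. Then the finger widths $\lambda(\theta_{j+1}-\theta_j)$ of the perturbed solution at $t=\lambda\sigma/\epsilon$ tend to $g_j(\sigma)$ as $\epsilon\downarrow0$.

*Initial stage: monotone motion of the poles.* We use the standard Löwner–Kufarev form of (1); see [10] for this form and for pole monotonicity. Let $P$ be bounded, periodic and holomorphic in $\mathbb H$, with $\operatorname{Re}P=|z'|^{-2}$ on the axis and $P(+\infty)$ real. Then (1) reads $z_t=z'P$. On the class (2) this is the analytic system
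$$\dot\tau=P(+\infty),\qquad \dot b_k=-P(b_k).\tag{9}$$
To check this, put $f^*(s)=\overline{f(-\bar s)}$. The formula $z'P=2/z'^*-z'P^*$ continues $z'P$ to the left half-plane. Under (9), $z_t-z'P$ has no poles, is bounded, and vanishes at $+\infty$, so it is zero.

Since $\operatorname{Re}P>0$, $\tau$ increases and each $\eta_k$ decreases. For $t>t_0$ we have $z(\cdot,t)=z(\cdot,t_0)\circ\psi$, where $\psi$ is the backward flow of $\dot s=-P$. This flow injects $\overline{\mathbb H}$ into $\mathbb H$ and sends $b_k(t)$ to $b_k(t_0)$. It yields (3) and three further facts:

(i) Injectivity persists, and $\overline{\Omega(t)}\subset\Omega(t_0)$.

(ii) The hyperbolic distance $\rho_{kl}$ between $a_k$ and $a_l$ in the unit disk is nondecreasing. This is the Schwarz–Pick lemma for the self-map of the disk induced by $\psi$.

(iii) Suppose the lifetime $T$ is finite, $\tau$ is bounded, and the $\eta_k$ are bounded away from zero. Then some limiting state at $T$ has a *cusp*, meaning a zero of $z'$ on the axis. Otherwise (9) would continue the solution.

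*Intermediate stage: formation of grooves.* Until Theorem 1 is proved we assume only that $\tau\to\infty$ as $t\to T\le\infty$. By (4), this holds for global solutions. Then every $\eta_k\to0$, since otherwise the real part of (3) would diverge.

Put $k$ and $l$ in the same *group* if $\rho_{kl}$ stays bounded. By (ii), distances between different groups tend to infinity.

The *view from pole $k$* is $f(\zeta)=z(i\theta_k+\eta_k\zeta)$. Set $\zeta_l=(b_l-i\theta_k)/\eta_k$, choosing $|\theta_l-\theta_k|\le\pi$. Then $f(1)=\beta_k$ and
$$f'(\zeta)=\sum_l\frac{\alpha_l}{\zeta+\bar\zeta_l}+O(\eta_k)\qquad(|\eta_k\zeta|\le1).\tag{10}$$
Moreover, $\cosh^2(\rho_{kl}/2)$ is comparable to $|1+\zeta_l|^2/\operatorname{Re}\zeta_l$.

Along a subsequence, therefore, the $\zeta_l$ in the group $G$ of $k$ converge in $\mathbb H$, and their limits are distinct by (ii). Each other group collapses to one point of the imaginary axis or escapes to infinity. So $f$ converges to a map $F$, locally uniformly on $\overline{\mathbb H}$ away from the collapse points.

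The residue of $F'$ at $-1$ is $\alpha_k$, so $F$ is nonconstant. By Hurwitz's theorem it is injective modulo $2\pi i$. By Carathéodory's kernel theorem [11], $D=F(\mathbb H)$ is the component of the interior of $\bigcap_t\Omega(t)$ containing $\beta_k$. Different groups have disjoint components on the cylinder, because the hyperbolic distance in a common component would bound $\rho_{kl}$.

**Lemma 1.** $F'$ has no pole on the imaginary axis.

*Proof.* Suppose $i\xi$ is such a pole. The image $\Gamma$ of the segment $[1,i\xi)$ is an unbounded closed set, and is a path from $\beta_k$ lying in every $\Omega(t)$. Take $R$ larger than the moduli of all finite limits of the $\zeta_l$.

Each $f$ is bounded on the half-disk $|\zeta|\le R$, so $\Gamma$ meets the $f$-image of the semicircle $|\zeta|=R$. In the limit it meets the $F$-image of the closed semicircle. Thus a value taken inside the half-disk is taken again on the semicircle. This is impossible, since $F$ is open and injective on $\mathbb H$ and continuous on that semicircle. ∎

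Hence $F=c+\sum_{l\in G}\alpha_l\log(\zeta+\bar\zeta_l)$. Suppose $A_G\ne0$. Then $F=c+A_G\log\zeta+O(1/\zeta)$, so by Rouché's theorem $D$ contains a ray of direction $A_G$. Since $D$ is bounded on the left and injects into the cylinder, $\operatorname{Re}A_G>0$. Also, $F$ is the unique conformal map onto $D$ taking $1$ to $\beta_k$ and $\infty$ to the unbounded end. So the view and the $\zeta_l$, $l\in G$, converge without passing to subsequences.

Two rightward rays of different slopes meet on the cylinder. As the components are disjoint, all nonzero group weights have the same argument. This is the crossing argument of [4], applied to the limiting domains.

Call the groups of nonzero weight $G_1,\dots,G_m$, with $j\in G_j$. The function $a\mapsto\log(1-ae^{-s})$ is Lipschitz in the hyperbolic metric, uniformly for $s\in\overline{\mathbb H}$. Therefore
$$z=\tau+s+\sum_{j=1}^mA_j\log(1-a_je^{-s})+O(1).\tag{11}$$
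Setting $s=b_k$ excludes $m=0$. Consequently $\operatorname{Re}A>0$ and $A_j/A>0$.

*Asymptotic stage: proof of Theorem 1.* The weights $A_j$ cannot cancel one another. By Lemma 1, $G_j$ must therefore escape to infinity in the view from any pole outside it:
$$\eta_k=o(|1-\bar a_ka_j|)\qquad(k\notin G_j).\tag{12}$$
In particular, the cyclic order of $\theta_1,\dots,\theta_m$ is eventually fixed. Choose labels and lifts so that $\theta_1<\dots<\theta_m<\theta_{m+1}=\theta_1+2\pi$, and $b_k=i\theta_j+O(\eta_j)$ for $k\in G_j$.

In (3) with $k=j$, (12) lets us replace each other group by one pole carrying its total weight. Comparing with $\beta_j=F_j(1)$ gives
$$c_j=\tau+i\theta_j+A_j\log\eta_j+\sum_{n\ne j}A_n\log(1-e^{i(\theta_n-\theta_j)})+o(1).\tag{13}$$

Next multiply (5) by $A$ and take real parts. Each group contributes $o(1)$ on the left, because $A\bar A_G$ is real. Thus
$$t=\lambda\tau+\text{const}+o(1).\tag{14}$$
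So $T=\infty$ forces $|A-1|<1$. Conversely, *if $|A-1|<1$, a solution of finite lifetime has bounded $\tau$.*

For $0<|\delta|<2\pi$ we have $\arg(1-e^{i\delta})=(\delta-\pi\operatorname{sgn}\delta)/2$. Applying $Y$ to (13), and putting $\hat\theta_j=\theta_j-\kappa\tau$, gives
$$y_j=\lambda\hat\theta_j+\sum_n\frac{w_n}{2\pi}\hat\theta_n+\frac12\sum_nw_n\operatorname{sgn}(j-n)+o(1).\tag{15}$$
The eigenvalues of this linear system lie in $\{\lambda,1\}$. For a global solution, therefore, $\hat\theta_j$ converges to a limit $\Theta_j$. Subtracting consecutive equations gives $\lambda(\Theta_{j+1}-\Theta_j)=g_j$.

For a pole in a group of weight zero, (11) at $s=b_k$ forces $\min_j|1-\bar a_ka_j|\to0$. By continuity, $e^{-i\kappa\tau}a_k$ also tends to one of the $e^{i\Theta_j}$. This proves (8).

If all gaps are positive, the real part of (13), together with (14), gives the stated rate. Finally, if there were several groups, each would be a proper subset with $A_G/A\in[0,1]$, which is a resonance. ∎

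*Rigid walls* correspond to states invariant under complex conjugation, for which $A$ is real. For generic symmetric weights, only self-conjugate sets of indices have real weight. Every group is then self-conjugate and converges to $1$ or $-1$. One finger remains in the channel $0<y<\pi$, possibly attached to a wall.

*Rigidity of a groove.* Both existence proofs use the following fact.

**Lemma 2.** If $F_j'\ne0$ on $\overline{\mathbb H}$, the map $(c_j,(\zeta_k)_{k\ne j})\mapsto(F_j(\zeta_k))_{k\in G_j}$ has invertible real Jacobian.

*Proof.* Write $F=F_j$. A variation in the kernel satisfies $\delta F(\zeta_k)+F'(\zeta_k)\delta\zeta_k=0$. These equations cancel all poles of the rational function $\delta F\,F'^*+\delta F^*F'$. It vanishes at infinity, so it is zero.

Thus $Q=\delta F/F'$ satisfies $Q=-Q^*$. It has no pole in $\overline{\mathbb H}$, hence no finite pole at all, and it is $O(\zeta)$ at infinity. So $Q=q_1\zeta+iq_0$ with $q_0,q_1$ real. Since $Q(1)=-\delta\zeta_j=0$, we get $\delta F=0$, and the variation vanishes. ∎

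*From the final state back to the flow: proof of Theorem 2.* Given a smooth pattern, we seek states with
$$\eta_j=e^{u_j-\tau/\operatorname{Re}A_j},\qquad\theta_j=\kappa\tau+\Theta_j,\qquad b_k=i\theta_j+\eta_j\zeta_k\quad(k\in G_j),$$
whose constants $\beta_k$ are those prescribed by the pattern. The unknowns are $u,\Theta,\zeta$. As $\tau\to\infty$, the equations (3) converge locally in $C^1$ to
$$\beta_k=c_j(u,\Theta)+\sum_{l\in G_j}\alpha_l\log(\zeta_k+\bar\zeta_l),$$
$$c_j(u,\Theta)=i\Theta_j+A_ju_j+\sum_{n\ne j}A_n\log(1-e^{i(\Theta_n-\Theta_j)}).$$

The equations $c_j(u,\Theta)=c_j$ have a nondegenerate solution. Their $Y$-components form the invertible system (15), whose solution is correctly ordered because $g_j>0$. Their real parts then determine the $u_j$. By Lemma 2 and the implicit function theorem, (3) has a locally unique solution for each large $\tau$, depending smoothly on $\tau$.

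We check that these states are regular. Along any sequence $\tau\to\infty$, a point of $\overline{\mathbb H}$ lies, after passing to a subsequence and up to periods, in one of three zones.

1. *A head:* $\zeta=(s-i\theta_j)/\eta_j$ is bounded. The map converges in $C^1$ to $F_j$, and $x$ is bounded.
2. *A neck:* $\zeta\to\infty$ but $\eta_j\zeta\to0$. Here $z=c_j+A_j\log\zeta+o(1)$ and $\zeta\,\partial_\zeta z\to A_j$. Also $x\to\infty$ and $x-\tau\to-\infty$.
3. *The outer zone:* $s$ stays away from all $i\theta_j$. Here (8) holds in $C^1$, and $x-\tau$ is bounded below.

Each limit map is injective with nonzero derivative. For $Z$ this follows by integrating
$$\operatorname{Re}(Z'/A)\ge\operatorname{Re}(1/A)-\tfrac12>0$$
along segments. Hence $z'\ne0$ for large $\tau$.

Two points with the same image lie in zones of the same type, by the behavior of $x$. They lie in the same zone, since distinct heads have disjoint images and distinct necks are separated by positive gaps. Injectivity of the limit forces the points together in the coordinate $\zeta$, $\log\zeta$ or $s$. The $C^1$ convergence then forces them to coincide.

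The flow preserves $\beta$ and increases $\tau$, so by local uniqueness it follows this curve of regular states. It is global by (14). By the proof of Theorem 1, any solution leaving the same pattern eventually enters the neighborhood of uniqueness. This proves the first assertion.

Now let $|A-1|<1$, and take a single group with all $\zeta_k$ close to $1$. The variable $W=\log(\zeta+1)$ ranges over a convex subset of $|\operatorname{Im}W|<\pi/2$, on which $F-c-AW$ is uniformly $C^1$-small. So $F$ is an embedding, with image in a strip of $Y$-width close to $2\pi(1-\lambda)<2\pi$. This pattern is smooth, which with Theorem 1 proves the second assertion.

For the third, let $F$ be a single groove that is injective modulo $2\pi i$ on $\mathbb H$. For every $\delta>0$, the map $F((1+\delta)\zeta+\delta)$ is a smooth groove with parameters $1+(\zeta_k-1)/(1+\delta)$. So each ray from $(1,\dots,1)$ contains at most one injective groove that is not smooth; for $N=1$ there is none. Such grooves form a null set, and so do their vectors $\beta$.

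For fixed $\tau$, the map $b\mapsto\beta$ is real-analytic on $\mathbb H^N$, and its Jacobian tends to $1$ as all $\eta_k\to\infty$. It is therefore a local diffeomorphism off a null set, and it pulls null sets back to null sets. ∎

*Perturbation of parallel grooves: the heads stay frozen.* Fix a reference solution that leaves a smooth pattern. Until the end of the proof of Theorem 3, $G_j$, $F_j$, $c_j$ and $g_j$ refer to it, and $\zeta_k^0$ are its groove parameters. Regularity is an open condition, and solutions depend continuously on the data over finite times.

**Lemma 3.** Take initial states tending to the reference one, and times tending to infinity, each within the corresponding lifetime. Along this sequence all $\eta_k\to0$. In the view from pole $j$, $\zeta_k\to\zeta_k^0$ for $k\in G_j$, and $\zeta_k\to\infty$ otherwise.

*Proof.* Let $d=\max_j\max_{k\in G_j}|\zeta_k-\zeta_k^0|$. By Lemma 2, choose $\delta>0$ so that $d\le\delta$ keeps the $\zeta_k$ of each group distinct and inside $\mathbb H$, and admits no other groove with the reference values $\beta_k$.

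First suppose $d\le\delta$ along the sequence. Compare with the reference solution at a fixed, arbitrarily large time, and use monotonicity. We find that $\eta_k\to0$, that distances between the reference groups diverge, and that any limit $F$ of the views from $j$ satisfies $F(\mathbb H)\subset F_j(\mathbb H)$.

Each other group collapses to a point of the axis or escapes. If the groups with $n\in S$ collapse, then $F=(A_j+\sum_{n\in S}A_n)\log\zeta+\text{const}+o(1)$ at infinity. Its image has asymptotic width $w_j+\sum_{n\in S}w_n$, which fits inside $F_j(\mathbb H)$ only if $S$ is empty. So $F$ is a groove with $F(\zeta_k)=\beta_k$. Hence $F=F_j$ and $d\to0$.

To remove the supposition, choose $t_0$ after which the reference solution has $d<\delta/2$. If $d>\delta$ along a subsequence, take instead the first times after $t_0$ at which $d=\delta$. These times tend to infinity by continuous dependence. The preceding argument gives $d\to0$ at them, a contradiction. ∎

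Since the sequence is arbitrary, the lemma holds uniformly for close enough data and late enough times. By (10), the views converge with their derivatives to $F_j$ on compact subsets of $\overline{\mathbb H}$. Also, (12) holds, the angles keep their cyclic order, and (11) and (13) hold with the perturbed weights.

*Proof that no cusp forms (Theorem 3).* The idea is that a long finger is almost convex, and an almost convex finger with a base of positive width cannot end in a cusp.

Suppose a sequence of initial states with finite lifetimes converges to the reference state. The lifetimes tend to infinity. For each late member of the sequence, $\tau$ is bounded, by the remark after (14). The perturbed $A_j$ have positive real parts, so the real part of (11) at $s=b_j$ bounds $\eta_j$ away from zero. The other $\eta_k$ in $G_j$ are comparable to $\eta_j$.

By (iii), we obtain a sequence of limiting states with cusps. They are univalent in $\mathbb H$, and the conclusion of Lemma 3 holds for them by a diagonal argument.

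*Step 1: curvature.* With $\omega=e^s$, write $z'=\prod_k(\omega-q_k)/(\omega-a_k)$, where $|q_k|\le1$. The tangent angle $\vartheta=\arg z_\phi$ satisfies
$$d\vartheta=\nu_+-\nu,\qquad \nu=\frac12\sum_k\frac{1-|a_k|^2}{|e^{i\phi}-a_k|^2}\,d\phi .$$
The positive measure $\nu_+$ is defined in the same way from the $q_k$, with a zero on the circle contributing an atom of mass $\pi$. Both measures have total mass $N\pi$. The measure $\nu$ is $\pi$ times the sum of the harmonic measures of the front seen from the points $\beta_k$.

Beurling's projection theorem [12] states that if a continuum joins $0$ to $|W|=R$, then the harmonic measure of that circle in the remainder of the disk, seen from $W_0$, is at most $(4/\pi)\arctan\sqrt{|W_0|/R}$. In the plane $W=e^z$ the water, together with $0$, is a continuum. Hence, uniformly along the sequence,
$$\nu\{\phi:x(\phi)\ge X\}\le Ce^{-X/2}\qquad\text{for large }X.\tag{16}$$

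*Step 2: turning of the fingers.* Choose $R_j^\pm$ large with $\operatorname{Re}F_j(\pm iR_j^\pm)=X$. Call the arc $\zeta\in i[-R_j^-,R_j^+]$ in the view from $j$ the $j$th head. Let $X\to\infty$ so slowly that the approximations from Lemma 3 remain valid on the heads. Let $I_j$ be the arc between heads $j$ and $j+1$.

The heads contain no cusp. They carry all but $o(1)$ of $\nu$, because each Poisson kernel converges, in its own view, to a half-plane Poisson kernel of the same mass.

All zeros and poles of $F_j'$ lie in the left half-plane, and there is one more pole than zero. So the tangent turns by $-\pi+o(1)$ along each head, from direction $-A$ to direction $A$.

The turning along $I_j$ is therefore $\pi+o(1)$ modulo $2\pi$. It is at least $-\nu(I_j)=-o(1)$, hence at least $\pi-o(1)$. The total turning over a period is zero, so each $I_j$ turns by exactly $\pi+o(1)$. Thus $\nu_+(I_j)=\pi+o(1)$.

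*Step 3: the contradiction.* Let the cusp be at $\phi_0\in I_j$. Its atom exhausts $\nu_+(I_j)$ up to $o(1)$. So on $I_j$ the tangent is within $o(1)$ of direction $A$ before $\phi_0$, and of $-A$ after it. On both sides, $x$ increases toward the cusp from $X+o(1)$, and $|dz|\le C|dx|$.

Let $\mathbf e$ be the unit tangent just before the cusp, and let $J$ be the open arc between $\phi\in I_j$ and $\phi_0$. On either side of the cusp,
$$\frac{\operatorname{Im}(\bar{\mathbf e}\,z_\phi)}{|z_\phi|}=\sin\big(\nu(J)-\nu_+(J)\big)\le\nu(J)\le Ce^{-x(\phi)/2}.$$
The last step uses (16), since $x\ge x(\phi)$ on $J$. Integrating over $I_j$ gives
$$\operatorname{Im}\Big(\bar{\mathbf e}\int_{I_j}dz\Big)\le C\int_{X-1}^\infty e^{-x/2}dx\to0 .$$
But the endpoints of $I_j$ lie, up to $o(1)$, on facing walls of the reference grooves at $x=X$. So $\int_{I_j}dz=ig_j+o(1)$, and the left side tends to $g_j\operatorname{Re}A/|A|>0$. ∎

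*The outcome for positive weights: proof of Theorem 4.* Here $\operatorname{Re}z'>1-A/2>0$, so every state is regular [3]. For bounded $\tau$, the real part of (3) bounds each $\eta_k$ away from zero. By (iii) and (14), the solution is global.

By Theorem 1, the arcs $J_j=(y_j-w_j/2,\,y_j+w_j/2)$ are disjoint, and $w_j=\pi A_j$. For $k\in G_j$,
$$\operatorname{Im}\beta_k=y_j+\sum_{l\in G_j}\alpha_l\arg(\zeta_k+\bar\zeta_l).$$
The arguments are antisymmetric in $k,l$ and less than $\pi/2$ in modulus. For a nonempty proper subset $B\subset G_j$ it follows that
$$\Big|A_B^{-1}\sum_{k\in B}\alpha_k\operatorname{Im}\beta_k-y_j\Big|<\frac\pi2(A_j-A_B).$$
So the arc obtained by merging the members of $B$ lies compactly inside $J_j$.

The procedure therefore never merges members of different groups. Nor can it stop with $G_j$ in several pieces: these would be disjoint, compactly contained in $J_j$, and of total length $|J_j|$. Hence the final arcs are the $J_j$.

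Finally, $\operatorname{Re}F_j'>0$ and $|\operatorname{Im}F_j-y_j|<w_j/2$ on $\overline{\mathbb H}$. So the pattern is smooth when all gaps are positive. A zero gap confines $(\operatorname{Im}\beta_k)$ to a countable union of hyperplanes, whose preimage is null as in Theorem 2. ∎

The merging rule is the one-dimensional case of partial balayage [13]. For example, two poles of equal weight $\alpha$ leave two fingers exactly when the distance on the circle between $\operatorname{Im}\beta_1$ and $\operatorname{Im}\beta_2$ exceeds $\pi\alpha$.

*The law of groove merging: proof of Theorem 5.* The rods are the sticky blocks of constrained pressureless gas dynamics [14]. Below, $A_j$, $w_j$, $y_j$ and $\lambda$ refer to the unperturbed solution.

The perturbed solution is global by Theorem 3, and Lemma 3 applies at $t=\lambda\sigma/\epsilon$. Since all $b_k=i\theta_1+O(1)$, the computation leading to (14) gives $\epsilon\tau\to\sigma$. Define
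$$\ell_{jj}=-\epsilon\log\eta_j,\qquad\ell_{jn}=-\epsilon\log|e^{i\theta_j}-e^{i\theta_n}|\quad(n\neq j).$$
These numbers are at least $-o(1)$, and the real part of (13) bounds them above. Pass to a subsequence along which they converge, keeping the notation for the limits, and along which $\lambda(\theta_{j+1}-\theta_j)\to\hat g_j\ge0$. The real and imaginary parts of (13) give
$$\sum_nA_n\ell_{jn}=\sigma,\qquad \hat g_j=Y_{j+1}-Y_j-\tfrac12(w_j+w_{j+1}),\tag{17}$$
where $Y_j=y_j+\sum_nA_nv_n\ell_{jn}$ and $Y_{m+1}=Y_1+2\pi$.

By (12) and the triangle inequality, $\ell_{jj}\ge\ell_{jn}\ge\min(\ell_{jr},\ell_{rn})$. So for each $h\ge0$ the nonempty sets $B_j(h)=\{n:\ell_{jn}>h\}$ are equal or disjoint. Cut the circle at a gap with $\hat g_j>0$, which exists because $\sum\hat g_j=2\pi\lambda$. Each $B_j(h)$ is then a block of consecutive rods whose internal gaps $\hat g$ vanish.

We reconstruct a motion from these numbers. As $h$ decreases from $\ell_{jj}$ to $0$, assign to rod $j$
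$$\text{time}=\sum_nA_n(\ell_{jn}-h)_+,\qquad\text{position}=y_j+\sum_nA_nv_n(\ell_{jn}-h)_+ .$$
The rod travels from $y_j$ at time $0$ to $Y_j$ at time $\sigma$. Its velocity is the mass-weighted mean of the $v_n$ over $B_j(h)$.

Members of a block assign the same time to $h$, because their times agree at $h=0$ and have equal derivatives in between. Thus blocks move rigidly, never split, and conserve momentum when they merge. Their internal gaps vanish at time $\sigma$, hence from the moment of merging. In particular no rods are merged initially.

It remains to show that no earlier contact is missed. We claim that each gap is a concave function of time until its two sides merge across it, and argue by induction over the merging events.

A gap closing at an event has been concave so far, starts positive and ends at zero. So its last slope is negative. The merging blocks therefore have decreasing velocities from bottom to top. Merging lowers the velocity of the bottom block and raises that of the top block. This lowers the slopes of both adjacent gaps, which proves the claim.

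A concave gap that starts positive and ends nonnegative is positive in between. So the rods never overlap, and they stick at first contact. The reconstructed motion is the sticky motion, and $\hat g_j=g_j(\sigma)$ for every subsequence. ∎

*Summary and conclusion.* For positive weights, the constants of motion determine the surviving fingers through the overlap rule. Outside a null set, a small complex perturbation tilts the grooves without ever producing a cusp. The grooves then merge on the time scale $1/\epsilon$, and for nonresonant weights a single finger remains.

The additivity of merging weights proposed in [4] appears as conservation of mass and momentum of the rods. The merging condition differs from the one suggested there: a finger is eliminated when the *walls* of the adjacent grooves meet, before their axes cross.

*What is unclear.* Theorem 3 does not cover patterns that are not smooth, such as those with a zero gap, and it gives no explicit size for the allowed perturbation. Some restriction on the data is unavoidable, by [8]. Theorem 2 classifies global trajectories by their final states, up to a null set, but it does not give inequalities on the initial poles. The width $\lambda$ is fixed by the conserved total weight, so these results do not select $\lambda=1/2$, and they do not describe the limit of small surface tension.
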